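\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Square-root cancellation, and better, in the binary additive divisor problem for almost all shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E(N;f)$ be the error term in the asymptotic formula for $\sum_{n\le N}d(n)d(n+f)$. For every $N$ and all $F\le N^{1-\eps}$ we prove that
\[
\sum_{f\le F}E(N;f)^2\ll NF+N^{4/3+\eps},
\]
with an asymptotic formula when $F\ge N^{1/3+\eps}$. So the conjectured square-root cancellation holds for almost all shifts in that range, whereas the estimate of Ivi\'c and Motohashi reaches it only at $F=N^{1/2}$. For almost all shifts we then evaluate $E(N;f)$ itself, with an error $O(N^{1/2}(\log N)^{-c})$. The upper bound extends, up to a factor $N^\eps$, to holomorphic and non-holomorphic cusp forms.
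\end{abstract}

\section{Introduction}

The binary additive divisor problem concerns the error term in
\[
\sum_{n\le N}d(n)d(n+f)=\int_0^N\mu_f(t)\,dt+E(N;f),
\]
where $f$ is a positive integer and
\[
\mu_f(t)=\sum_{q=1}^\infty\frac{c_q(f)}{q^2}\ell_q(t)\ell_q(t+f),\qquad \ell_q(t)=\log t+2\gamma-2\log q,
\]
with $c_q$ the Ramanujan sum. After the work of Ingham, Estermann and Heath-Brown, the bound $E(N;f)\ll_f N^{2/3+\eps}$ was obtained by Deshouillers and Iwaniec \cite{DI}. Motohashi \cite{Mo94} found an exact spectral formula for the smoothed sum. He deduced estimates uniform in $f$, later sharpened by Meurman \cite{Me}, and showed that $E(N;f)=\Omega(N^{1/2})$ for fixed $f$. The central conjecture is that
\begin{equation}\label{conj}
E(N;f)\ll N^{1/2+\eps}
\end{equation}
uniformly for $f\le N^{1-\eps}$; see \cite{NT} for a survey of such conjectures.

It is natural to test \eqref{conj} on average over the shift. Ivi\'c and Motohashi \cite{IM} proved that
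\begin{equation}\label{IMbound}
\sum_{f\le F}E(N;f)^2\ll N^{4/3+\eps}F^{1/3}\qquad(F\le N^{1/2-\eps}),
\end{equation}
which approaches \eqref{conj} only as $F$ approaches $N^{1/2}$. Suvitie \cite{Su1} considered the error term
\[
E(I;f)=\sum_{n\in I}d(n)d(n+f)-\int_I\mu_f(t)\,dt
\]
of an interval $I$, and averaged over the position of $I$ as well. Her result is
\begin{equation}\label{Subound}
\sum_{f\sim F}\sum_{n\sim N}E\bigl((n+L,n+2L];f\bigr)^2\ll N^{2+\eps}+N^{1+\eps}LF
\end{equation}
for $L\le N$ and $F\ll N^{1-\eps}$. Here $f\sim F$ means $F<f\le 2F$.

We keep $N$ fixed and determine the mean square as soon as $F$ exceeds $N^{1/3}$ by a small power. The answer involves the spectral data $\kappa_j,\alpha_j,H_j$ recalled in Section 2, and the functions
\begin{gather*}
g(r)=\frac14\Bigl(1+\frac{i}{\sinh\pi r}\Bigr)\frac{\Gamma(\half+ir)^2}{(\half-ir)\Gamma(1+2ir)},\qquad
Z(r)=\frac2\pi\,\frac{|\zeta(\half+ir)|^4}{|\zeta(1+2ir)|^2}\,g(r),\\
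\psi_\nu(u)=\int_{-\infty}^\infty Z(r)\zeta(1+2ir)^\nu u^{2ir}\,dr\qquad(\nu=0,1).
\end{gather*}
Throughout, $\eta$ is fixed with $0<\eta<1/3$.

\begin{thm}[Main theorem]\label{main}
Let $1\le F\le N^{1-\eta}$. Then
\begin{equation}\label{upper}
\sum_{f\le F}E(N;f)^2\ll NF+N^{4/3+\eps}.
\end{equation}
If also $F\ge N^{1/3+\eta}$, then as $N\to\infty$
\begin{equation}\label{asymp}
\sum_{f\le F}E(N;f)^2=N\int_0^F\bigl(\Phi(N/x)+\Psi(x/\sqrt N)\bigr)\,dx+o(NF)\asymp NF,
\end{equation}
where $\Phi$ and $\Psi$ are the bounded functions
\[
\Phi(X)=\frac{48}{\pi^2}\sum_{j}\alpha_jH_j^4(\half)\bigl(\re\, g(\kappa_j)X^{-i\kappa_j}\bigr)^2,\qquad
\Psi(y)=\sum_{q=1}^\infty\frac{\varphi(q)}{q^2}\psi_1(y/q)^2 .
\]
\end{thm}

For a typical shift we can go below the square root. Put
\[
M_1(N;f)=N^{1/2}\sum_{d\mid f}\psi_0\bigl(d/\sqrt N\bigr).
\]

\begin{thm}\label{second}
There is an absolute constant $c>0$ such that for $N^{1/3+\eta}\le F\le N^{1-\eta}$
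\[
\frac1F\sum_{f\le F}\bigl|E(N;f)-M_1(N;f)\bigr|\ll\frac{N^{1/2}}{(\log N)^c}.
\]
\end{thm}

The secondary term $M_1$ is felt only by shifts with a divisor near $\sqrt N$. Such shifts are rare unless $F$ is itself close to $\sqrt N$.

\begin{cor}\label{better}
Let $N^{1/3+\eta}\le F\le N^{1/2-\eta}$ or $N^{1/2+\eta}\le F\le N^{1-\eta}$. Then, with an absolute constant $c>0$,
\[
|E(N;f)|\le N^{1/2}(\log N)^{-c}
\]
for all but $O(F(\log N)^{-c})$ of the shifts $f\le F$.
\end{cor}

\begin{rem}
The root mean square $N^{2/3+\eps}F^{-1/3}$ in \eqref{IMbound} is replaced by $N^{2/3+\eps}F^{-1/2}+N^{1/2}$. The term $N^{4/3+\eps}$ in \eqref{upper} is what a single shift attaining the bound of \cite{DI} would contribute, so lowering its exponent would improve that bound. We prove nothing new about an individual shift, and \eqref{conj} remains open.
\end{rem}

To apply spectral theory one smooths the sum over an interval of some length $L$. If that interval is estimated trivially, square-root cancellation forces $L\le N^{1/2}$, and then the spectral large sieve needs $F\ge N/L\ge N^{1/2}$. The next theorem allows $L=N^{2/3}$. It says that the case $F=L\ge N^{2/3}$ of \eqref{Subound} holds for each interval separately.

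\begin{thm}\label{short}
Let $N^{2/3}\le L\le N$, and let $I\subset(0,N]$ be any interval of length at most $L$. Then
\[
\sum_{f\le L}E(I;f)^2\ll N^\eps L^2.
\]
\end{thm}

The proof uses no spectral theory. As in Jutila's \cite[Lemma 3]{Ju92}, Parseval's identity leads to exponential sums. Jutila bounded these pointwise, while we prove a sharp estimate for their fourth moment over the frequency (Lemma \ref{fourth}). For moments over the position of the interval see \cite{EV}. The use of Vorono\u\i's formula on Farey arcs follows \cite{Ju87}, and taking a moment over all arcs at once is in the spirit of \cite{BI}. The logarithmic saving in Theorem \ref{second} rests on the observation of Elliott, Moreno and Shahidi \cite{EMS} that Hecke eigenvalues are small in absolute mean; for Maass forms see Holowinsky \cite{Ho}.

The same fourth moment estimate applies to cusp forms.

\begin{thm}\label{cusp}
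Let $\lambda(n)$ be the normalized Hecke eigenvalues of a fixed holomorphic or non-holomorphic cusp form for $SL_2(\mathbb Z)$. For $1\le F\le N$,
\[
\sum_{f\le F}\Bigl|\sum_{n\le N}\lambda(n)\lambda(n+f)\Bigr|^2\ll N^{1+\eps}F+N^{4/3+\eps}.
\]
\end{thm}

\section{Notation and auxiliary lemmas}

\subsection{Cusp forms}

Let $u_j$ be an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\mathbb Z)$, with Laplace eigenvalues $\frac14+\kappa_j^2$, Fourier coefficients $\rho_j(n)$ and Hecke eigenvalues $t_j(n)$. As in \cite{Mo97}, put $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$ and $H_j(s)=\sum t_j(n)n^{-s}$. We have
\begin{equation}\label{moments}
\sum_{\kappa_j\le K}\alpha_j\ll K^2,\qquad\sum_{\kappa_j\le K}\alpha_jH_j^4(\half)\ll K^{2+\eps},
\end{equation}
and $H_j(\half)\ne0$ for some $j$; see \cite[Chapters 2 and 3]{Mo97}. By \cite[Theorem 8.3]{Iw} and \cite{KS},
\begin{equation}\label{hecke}
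\sum_{n\le x}t_j(n)^2\ll\kappa_j^\eps x,\qquad t_j(n)\ll n^{7/64+\eps}.
\end{equation}
The Rankin--Selberg series $R_{jk}(s)=\sum t_j(n)t_k(n)n^{-s}$ is holomorphic for $\re s>\half$, except for a simple pole at $s=1$ with residue $12/(\pi^2\alpha_j)$ when $j=k$. The functional equation and \eqref{hecke} give the convexity bound
\begin{equation}\label{convex}
R_{jk}(\half+\eps+i\tau)\ll\prod_{\pm,\pm}(1+|\tau\pm\kappa_j\pm\kappa_k|)^{1/4+\eps}.
\end{equation}

From now on $\lambda(n)$ denotes either $d(n)$ or the coefficients in Theorem \ref{cusp}. In each case
\begin{equation}\label{lambda4}
\sum_{m\le M}|\lambda(m)|^4\ll M^{1+\eps};
\end{equation}
for Maass forms this follows from the Rankin--Selberg theory of the symmetric square.

The function $Z$ is smooth, $Z(0)=0$ and $Z(-r)=\overline{Z(r)}$. For $|r|\ge1$, the function $g$ and each of its derivatives are $\ll|r|^{-3/2}$. The fourth moments of $\zeta$ and its derivatives on the critical line, with the usual bounds on the line $\re s=1$, therefore give
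\begin{equation}\label{Ztail}
\int_{|r|\ge J}\Bigl|\frac{d^A}{dr^A}\bigl(Z(r)\zeta(1+2ir)^\nu\bigr)\Bigr|\,dr\ll_AJ^{-1/3}\qquad(J\ge1,\ A\ge0,\ \nu=0,1).
\end{equation}
Hence $\psi_0$ and $\psi_1$ are real, and
\begin{equation}\label{psi}
\psi_\nu(u)\ll_A(1+|\log u|)^{-A},\qquad\psi_0(u)-\psi_0(u')\ll|\log(u/u')|^{1/4}.
\end{equation}
By \eqref{moments} and \eqref{psi}, both $\Phi$ and $\Psi$ are bounded. Also
\begin{equation}\label{psisum}
\sum_{m=1}^\infty\psi_0(u/m)/m=\psi_1(u),
\end{equation}
as one sees by inserting $m^{-\sigma}$ and letting $\sigma\to0+$, using $Z(0)=0$.

We take $N$ large. The positive constants $\eps,\delta,c$ (small) and $C$ (large) may change from line to line. Implied constants may depend on $\eps$, $\eta$ and $\lambda$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$. A \emph{bump of length $U$ at $y$}, where $\half\le U\le y\le3N$, is a smooth function $w$ supported in $[y,y+U]$ with $w^{(\nu)}\ll_\nu U^{-\nu}$.

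\subsection{Lemmas}

For a weight $w$ and $(a,q)=1$ put
\[
G_w(a/q,\beta)=\sum_n\lambda(n)w(n)e\bigl(n(a/q+\beta)\bigr)-p_{w,q}(\beta),
\]
where $p_{w,q}(\beta)=q^{-1}\int\ell_q(t)w(t)e(\beta t)\,dt$ if $\lambda=d$, and $p_{w,q}=0$ otherwise.

\begin{lem}[Vorono\u\i]\label{voronoi}
Let $w$ be a bump of length $U$ at $y$, and let $q\le N$, $|\beta|\le1$. Then
\[
G_w(a/q,\beta)=\frac1q\sum_\pm\sum_{m\ge1}\lambda(m)e\Bigl(-\frac{\bar am}q\Bigr)\int w(t)\mathcal K_\pm\Bigl(\frac{4\pi\sqrt{mt}}q\Bigr)e(\beta t)\,dt+O(qN^\eps).
\]
Here $\mathcal K_\pm(z)=z^{-1/2}k_\pm(z)e^{\pm iz}$, where $k_\pm$ vanishes for $z\le1$ and $k_\pm^{(\nu)}(z)\ll_\nu z^{-\nu}$. With $b=\sqrt m/(q\sqrt y)$, the terms violating either of the conditions
\begin{equation}\label{local}
b\le N^\eps\bigl(|\beta|+1/U\bigr),\qquad|\beta\pm b|\le N^\eps\bigl(1/U+bU/y\bigr)
\end{equation}
make a negligible contribution.
\end{lem}

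\begin{proof}
Use Vorono\u\i's formula (\cite[Theorem 1.7]{Ju87}; the Maass case is stated in \cite[Section 3.2]{Su2}). Its oscillating Bessel kernel is $\mathcal K_++\mathcal K_-$ plus a function supported in $z\le2$. That function and the $K$-Bessel kernel are $\ll\min(z^{-1},z^{-4})$, so they contribute $\ll N^\eps(U/q)(q^2/y)\le qN^\eps$.

For the first condition in \eqref{local}, integrate by parts against $e(\pm2\sqrt{mt}/q)$; each step gains a factor $(|\beta|+1/U)/b$. For the second, integrate by parts against $e((\beta\pm b)t)$. Each differentiation of the remaining factors costs $O(1/U+bU/y)$.
\end{proof}

\begin{lem}[Motohashi]\label{motohashi}
Let $V$ be real and smooth, with compact support in $(0,\infty)$. Then
\[
\sum_nd(n)d(n+f)V(n)-\int\mu_f(t)V(t)\,dt=e_1+e_2+e_3,
\]
where
\begin{gather*}
e_1=\frac{f^{1/2}}\pi\int_{-\infty}^\infty f^{-ir}\sigma_{2ir}(f)\frac{|\zeta(\half+ir)|^4}{|\zeta(1+2ir)|^2}\Theta(r)\,dr,\\
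e_2=f^{1/2}\sum_j\alpha_jt_j(f)H_j^2(\half)\Theta(\kappa_j),\qquad
e_3\ll f^{1/2}d(f)\sum_{k\ge6}k^C|\Xi(k-\half)|,\\
\Theta(r)=\frac12\re\Bigl\{\Bigl(1+\frac i{\sinh\pi r}\Bigr)\Xi(ir)\Bigr\},\qquad\Xi(\xi)=\int_0^\infty V(fx)y_\xi(x)\,dx,\\
y_\xi(x)=\frac{\Gamma(\half+\xi)^2}{\Gamma(1+2\xi)}x^{-1/2-\xi}\,{}_2F_1(\half+\xi,\half+\xi;1+2\xi;-1/x).
\end{gather*}
\end{lem}

This is \cite[Theorem 3]{Mo94}, with Deligne's bound inserted in the holomorphic part $e_3$. The main term takes the above form by the identity $\sum c_q(f)q^{-s}=\sigma_{1-s}(f)/\zeta(s)$. We shall use Euler's integral and the hypergeometric equation, which read
\begin{equation}\label{euler}
y_\xi(x)=\int_0^1\frac{(u(1-u))^{\xi-1/2}}{(x+u)^{\xi+1/2}}\,du,\qquad\bigl(x(x+1)y_\xi'\bigr)'=(\xi^2-\tfrac14)y_\xi.
\end{equation}

\begin{lem}\label{sieve}
For $1\le K\le F$ and complex numbers $c_j$,
\[
\sum_{f\le F}\Bigl|\sum_{\kappa_j\sim K}\alpha_jc_jt_j(f)f^{i\kappa_j}\Bigr|^2\ll\bigl(FK^{19/20}+F^{1/2+\eps}K^{3/2}\bigr)\sum_{\kappa_j\sim K}\alpha_j|c_j|^2.
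\]
\end{lem}

\begin{proof}
The dual form of Luo's twisted large sieve \cite{Lu} is this inequality with the factor $(K^2+K^{3/2}F^{1/2}+F^{5/4})(KF)^\eps$. That suffices if $K\ge F^{4/15}$.

Otherwise insert the weight $e^{-f/F}$ and open the square. The sum over $f$ becomes
\[
\frac1{2\pi i}\int_{(2)}R_{jk}(s-i\kappa_j+i\kappa_k)\Gamma(s)F^s\,ds=\delta_{jk}\frac{12F}{\pi^2\alpha_j}+O(F^{1/2+\eps}K^{3/4}),
\]
because one of the four factors in \eqref{convex} is independent of $\kappa_j$ and $\kappa_k$. Cauchy's inequality and \eqref{moments} now give the factor $F+F^{1/2+\eps}K^{11/4}\ll FK^{19/20}$.
\end{proof}

The last lemma is the estimate of \cite{EMS}, with polynomial dependence on the form.

\begin{lem}\label{absolute}
There are absolute constants $c,C>0$ such that for $x\ge3$
\[
\sum_{n\le x}|t_j(n)|\ll\kappa_j^Cx(\log x)^{-c}.
\]
\end{lem}

\begin{proof}
Write $t=t_j$, $\kappa=\kappa_j$ and $\sigma=1+1/\log x$. Since the level is one, $\pi=\mathrm{Sym}^mu_j$ is cuspidal for $m=1,2,3$ (see \cite{KSh}). The function $(s-1)L(s,\pi\times\pi)$ is $O(\kappa^C)$ for $|s-1|\le1$ by convexity, and its value at $1$ is $\gg\kappa^{-C}$ by Brumley \cite{Br}. Also $L(\sigma,\pi\times\pi)\ge1$. It follows that $\log L(\sigma,\pi\times\pi)=\log\log x+O(\log\kappa)$.

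This logarithm has non-negative Dirichlet coefficients. For $m\le2$ the higher prime powers contribute $O(1)$, by the Kim--Sarnak bound. Thus
\[
\sum_pt(p^m)^2p^{-\sigma}\le\log\log x+O(\log\kappa),\quad\text{with equality for }m\le2.
\]
From $t(p^2)=t(p)^2-1$ and $t(p^3)=t(p)^3-2t(p)$ we obtain
\[
t(p^2)^2\le C(1-|t(p)|)^2+\tfrac14\bigl(1+t(p^3)^2\bigr).
\]
So $\sum_p(1-|t(p)|)^2p^{-\sigma}\ge2c\log\log x-O(\log\kappa)$, and therefore
\[
\sum_{n\le x}\frac{|t(n)|}n\ll\exp\Bigl(\sum_p|t(p)|p^{-\sigma}\Bigr)\ll\kappa^C(\log x)^{1-c}.
\]
The explicit formula for $L(s,u_j\times u_j)$, with a smooth majorant and the trivial bound $\re\rho\le1$ for the zeros, gives $\sum_{p\le y}t(p)^2\log p\ll y\log\kappa$. The standard inequality for non-negative multiplicative functions \cite[Theorem III.3.5]{Te} then yields
\[
\sum_{n\le x}|t(n)|\ll\frac{x\log\kappa}{\log x}\sum_{n\le x}\frac{|t(n)|}n.\qedhere
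\]
\end{proof}

\section{Proofs of the results}

\subsection{Theorem \ref{short}}

Put $Q=\lfloor\sqrt L\rfloor$ and take the Farey dissection of order $Q$. The arc of $a/q$ consists of points $\alpha=a/q+\beta$ with $|\beta|\le1/(qQ)$, and it contains all those with $|\beta|<1/(2qQ)$. On this arc we write $G_w(\alpha)=G_w(a/q,\beta)$.

\begin{lem}\label{fourth}
Let $N^{2/3}\le L\le N$. Let $w$ be a bump of length $U$ at $y$, where either $U=y\le2L$ or $U=L$. Then
\[
\int_0^1|G_w(\alpha)|^4\,d\alpha\ll N^\eps L^2.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{voronoi}; its error term is acceptable. If $U=y\le2L$, then \eqref{local} gives $m\ll N^\eps L/y$. Each integral is $O(1/b)$ by the second derivative test. Hence
\[
G_w(\alpha)\ll N^\eps Q+\sum_{m\ll N^\eps L/y}|\lambda(m)|\sqrt{y/m}\ll N^\eps Q,
\]
which suffices.

Now let $U=L$ and put $T=y/L$, so that $1\le T\ll N^{1/3}\ll Q$. By \eqref{local} we may truncate at $m\ll N^\eps T$. Fix the sign and dyadic ranges $q\sim R$, $m\sim M$, and put
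\[
B=\frac{\sqrt M}{R\sqrt y},\qquad P=\Bigl\lceil\frac M{1+BL}\Bigr\rceil.
\]
Since $M/(BL)=R\sqrt{My}/L\ll N^\eps RT/Q$, we have
\begin{equation}\label{P}
P\ll N^\eps\min(R,T).
\end{equation}
Cut $(M,2M]$ into blocks $\mathcal J$ of $P$ consecutive integers, the last possibly shorter. For given $q$ and $\beta$, the second condition in \eqref{local} confines $m$ to an interval of length $\ll N^\eps(M/(BL)+M/T)$. So only $O(N^\eps)$ blocks matter at each $\alpha$. By H\"older's inequality it is enough to add up the fourth moments of the individual blocks.

The block $\mathcal J$ contributes
\[
(R^2My)^{-1/4}\int w(t)A_{\mathcal J}(-\bar a/q,q,t)e(\beta t)\,dt
\]
to $G_w$, where
\[
A_{\mathcal J}(x,q,t)=\sum_{m\in\mathcal J}\lambda(m)v(m,q,t)e\bigl(mx\pm2\sqrt{mt}/q\bigr).
\]
The amplitude $v$ is defined for all real $q\sim R$, and satisfies $v\ll1$, $\partial v/\partial q\ll1/R$.

If $\phi$ is supported in an interval of length $L$, then
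\[
\|\widehat\phi\|_4^4\le\|\phi\|_1^2\|\phi\|_2^2\le L^2\|\phi\|_4^4.
\]
We use this after extending the $\beta$-integral to $\mathbb R$. Next, $A_{\mathcal J}^2$ is a trigonometric polynomial in $x$ of length at most $2P$. So by \eqref{P} the sum of $|A_{\mathcal J}|^4$ over $a$ is $\ll N^\eps R\int_0^1|A_{\mathcal J}|^4dx$. Our dyadic ranges therefore contribute
\begin{equation}\label{reduced}
\ll\frac{N^\eps L^2}{RMT}\sup_{y\le t\le2y}\sum_{\mathcal J}\sum_{q\sim R}\int_0^1|A_{\mathcal J}(x,q,t)|^4\,dx.
\end{equation}
We claim that
\begin{equation}\label{claim}
\sum_{q\sim R}\int_0^1|A_{\mathcal J}(x,q,t)|^4\,dx\ll N^\eps(R+T)P\sum_{m\in\mathcal J}|\lambda(m)|^4.
\end{equation}
By \eqref{P} we have $(R+T)P\ll N^\eps RT$. Thus the claim and \eqref{lambda4} show that \eqref{reduced} is $\ll N^\eps L^2$, as required.

The claim is trivial for $P=1$, so let $P\ge2$. Integration over $x$ leaves the quadruples $m,\ m+h_1+h_2,\ m+h_1,\ m+h_2$ in $\mathcal J$. Their phase is $\pm X/q$, where
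\[
X=2\sqrt t\,\bigl(\sqrt m+\sqrt{m+h_1+h_2}-\sqrt{m+h_1}-\sqrt{m+h_2}\bigr).
\]
We have $|X|/R\asymp\Lambda|h_1h_2|$ with $\Lambda=\sqrt y/(RM^{3/2})=BLT/M^2$. As $P\asymp M/(1+BL)$,
\begin{equation}\label{Lambda}
\Lambda P^2\ll T,\qquad\Lambda P\gg\min\Bigl(\frac TM,\frac{\sqrt y}{R\sqrt M}\Bigr)\gg N^{-\eps}.
\end{equation}
The summands in \eqref{claim} are non-negative. So before expanding we may let $q$ run over the finer grid $\nu^{-1}\mathbb Z\cap(R,2R]$, where $\nu=\lceil C(1+T/R)\rceil$. This grid has $O(R+T)$ points.

As a function of the integer $\nu q$, the phase has a monotonic derivative of size $\asymp\Lambda|h_1h_2|/(\nu R)$. By \eqref{Lambda} this is at most $\half$ in absolute value if $C$ is large. The Kusmin--Landau inequality and partial summation bound the sum over $q$ by $O((R+T)/(\Lambda|h_1h_2|))$ when $h_1h_2\ne0$. When $h_1h_2=0$ we use the trivial bound $O(R+T)$.

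Finally we bound the product of the four coefficients by the sum of their fourth powers. By symmetry, the left side of \eqref{claim} is
\[
\ll(R+T)\bigl(P+\Lambda^{-1}\log^2N\bigr)\sum_{m\in\mathcal J}|\lambda(m)|^4,
\]
and the second part of \eqref{Lambda} completes the proof.
\end{proof}

For the rest of this subsection $\lambda=d$. To pass to sharp cut-offs we replace $G_w$ by a trigonometric polynomial. Put
\[
d^\sharp(n)=\sum_{r\le Q}\frac{c_r(n)}r\ell_r(n),\qquad S_w(\alpha)=\sum_n\bigl(d(n)-d^\sharp(n)\bigr)w(n)e(n\alpha).
\]
Since $|c_r(n)|\le(r,n)$, we have $d^\sharp(n)\ll N^\eps$ for $1\le n\ll N$.

Let $\alpha$ lie on the arc of $a/q$. Any other fraction $b/r$ with $r\le Q$ is at distance at least $1/(2rQ)$ from $\alpha$, and those with $r\sim R$ are $(2R)^{-2}$-spaced. Summing over reduced fractions modulo $1$, we get
\begin{equation}\label{spacing}
\sum_{b/r\ne a/q}\bigl(r\|\alpha-b/r\|\bigr)^{-\nu}\ll N^\eps Q^\nu\qquad(\nu=1,2).
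\end{equation}
Open the Ramanujan sums in $\sum d^\sharp(n)w(n)e(n\alpha)$. The fraction $a/q$ gives $p_{w,q}(\beta)+O(\log N)$, and the others are bounded by partial summation and \eqref{spacing}. Thus
\begin{equation}\label{GS}
G_w(\alpha)=S_w(\alpha)+O(N^\eps Q)
\end{equation}
whenever $w$ is a bump or the indicator function of an interval $I\subset[1,2N]$. In the latter case we write $G_I$, $S_I$ and $p_{I,q}$.

\begin{lem}\label{sharp}
For every interval $I\subset[1,2N]$ of length at most $2L$,
\begin{gather}
\int_0^1|G_I(\alpha)|^4\,d\alpha\ll N^\eps L^2,\label{sharp4}\\
\sum_{a/q}\frac1{q^2}\int_{\mathrm{arc}}\min(L,|\beta|^{-1})^2|G_I(a/q+\beta)|^2\,d\beta\ll N^\eps L^2.\label{sharp2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{GS} we may replace $G_I$ by $S_I$ in both statements. Choose $O(\log N)$ bumps $w$, as in Lemma \ref{fourth}, whose sum equals $1$ on $I$. Then $S_I$ is the convolution of $\sum_wS_w$ with $\sum_{n\in I}e(n\alpha)$, and the latter has $L^1$-norm $O(\log N)$. This proves \eqref{sharp4}.

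For \eqref{sharp2} we first show that, for $\half\le R\le Q$,
\begin{equation}\label{rational}
\sum_{q\sim R,\ q\le Q}\ \sum_{(a,q)=1}|S_I(a/q)|^2\ll N^\eps R^2L.
\end{equation}
Decompose the indicator of $I$ dyadically towards its end points. This gives $O(\log N)$ bumps with lengths $RQ\ll U\ll L$, and a bounded remainder supported on two intervals of length $O(RQ)$. By the classical large sieve the remainder contributes $\ll N^\eps(RQ+R^2)RQ\ll N^\eps R^2L$.

For a bump we use \eqref{GS} and Lemma \ref{voronoi} with $\beta=0$. The dual sum has length $M_0=N^\eps R^2y/U^2$. Its coefficients are $\ll d(m)UR^{-1/2}(my)^{-1/4}$, so their squares add up to $O(N^\eps U)$. Orthogonality modulo $q$ bounds the contribution by
\[
N^\eps R(R+M_0)U\ll N^\eps R^2(U+Ry/U)\ll N^\eps R^2(L+N/Q).
\]
Since $N\le L^{3/2}$, this proves \eqref{rational}.

Now majorize $\min(L,|\beta|^{-1})^2$ by a constant times $\sum U^2\mathbf 1_{|\beta|\le1/U}$, where $U\le L$ runs over $1,2,4,\dots$. Gallagher's lemma \cite[Lemma 1.9]{Mon} gives
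\[
U^2\int_{|\beta|\le1/U}|S_I(a/q+\beta)|^2\,d\beta\ll\int\bigl|S_{I\cap(t,t+U/2]}(a/q)\bigr|^2\,dt.
\]
The variable $t$ has a range of length $O(L)$, so \eqref{sharp2} follows from \eqref{rational}.
\end{proof}

We can now prove the theorem. We may assume $I\subset[1,N]$, because $\int_0^1|\mu_f|\ll N^\eps$. Put $I'=I+[0,L]$ and $D_I(\alpha)=\sum_{n\in I}d(n)e(n\alpha)$. For $1\le f\le L$, the $f$th Fourier coefficient of $\overline{D_I}D_{I'}$ is $\sum_{n\in I}d(n)d(n+f)$. We compare this function with
\[
\Omega(\alpha)=\sum_{r\le Q}\ \sum_{\substack{b\in\mathbb Z\\(b,r)=1}}\overline{p_{I,r}(\alpha-b/r)}\,p_{I',r}(\alpha-b/r).
\]
By Plancherel's theorem the $f$th Fourier coefficient of $\Omega$ is
\[
\sum_{r\le Q}\frac{c_r(f)}{r^2}\int_I\ell_r(t)\ell_r(t+f)\,dt=\int_I\mu_f(t)\,dt+O(N^\eps L/Q).
\]
The squares of these errors add up to $O(N^\eps L^2)$.

Both $p_{I,r}(\beta)$ and $p_{I',r}(\beta)$ are $\ll N^\eps r^{-1}\min(L,|\beta|^{-1})$. By \eqref{spacing}, on the arc of $a/q$ we have
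\[
\overline{D_I}D_{I'}-\Omega\ll|G_IG_{I'}|+N^\eps q^{-1}\min(L,|\beta|^{-1})\bigl(|G_I|+|G_{I'}|\bigr)+N^\eps L.
\]
By Lemma \ref{sharp} the mean square of this difference is $O(N^\eps L^2)$. Bessel's inequality gives Theorem \ref{short}.\qed

\subsection{Theorem \ref{main}}

The left side of \eqref{upper} increases with $F$, and $\eta$ may be taken arbitrarily small. So it suffices to prove \eqref{asymp}, and we assume $N^{1/3+\eta}\le F\le N^{1-\eta}$. Put
\[
\theta=\eta/5,\qquad L=\max(N^{2/3},FN^{2\theta}),\qquad N_1=N^{1-\theta},\qquad K_0=N^{1+\theta/2}/L.
\]
Then
\begin{equation}\label{params}
\begin{gathered}
L^2\le FN^{1-\theta},\qquad L\le N^{1-3\theta},\\
N^{3\theta}\le K_0\le FN^{-4\theta},\qquad K_0F/N_1\le N^{-\theta/2}.
\end{gathered}
\end{equation}
We call a function of $f$ \emph{admissible} if its mean square over $f\le F$ is $O(N^{1-\delta})$ for some $\delta=\delta(\eta)>0$. The first aim is the following truncated expansion.

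\begin{lem}\label{expansion}
For $1\le J\le\log N$ let
\[
C_J(f)=2\sum_{\kappa_j\le J}\alpha_jH_j^2(\half)t_j(f)\re\bigl(g(\kappa_j)(f/N)^{i\kappa_j}\bigr).
\]
Then
\[
\sum_{f\le F}\bigl|E(N;f)-M_1(N;f)-N^{1/2}C_J(f)\bigr|^2\ll NFJ^{-1/25}.
\]
\end{lem}

\begin{proof}
Fix a smooth non-decreasing $\omega$ with $\omega(t)=0$ for $t\le1$ and $\omega(t)=1$ for $t\ge2$. Put
\[
V_0(t)=\omega(t/L)-\omega(t/N_1),\qquad V_1(t)=\omega(t/N_1)-\omega\bigl(2+(t-N)/L\bigr).
\]
The difference $\mathbf 1_{(0,N]}-V_0-V_1$ is a sum of two averages of indicators of intervals of length at most $2L$. Its contribution to $E(N;f)$ is admissible, by Theorem \ref{short} and \eqref{params}.

Apply Lemma \ref{motohashi} to $V_0$ and to $V_1$. On the supports we have $x\ge1$, and \eqref{euler} gives $y_{k-1/2}(x)\le4^{1-k}x^{-k}$. So $e_3\ll f^{1/2}d(f)$, which is admissible.

From \eqref{euler} we also get $|y_{ir}(x)|\le\pi x^{-1/2}$, and we may integrate by parts using the differential equation. For $V_0$ this gives $f^{1/2}\Xi(ir)\ll_AN_1^{1/2}(1+|r|)^{-A}$. Hence $V_0$ makes an admissible contribution, by \eqref{moments} and \eqref{hecke}. (The pole of $1/\sinh\pi r$ is cancelled by $|\zeta(1+2ir)|^{-2}$.) For $V_1$ we get $f^{1/2}\Xi(ir)\ll_AN^{1/2}(L|r|/N)^{-A}$, so the spectrum beyond $K_0$ is negligible.

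Let $|r|\le K_0$. Write the hypergeometric function in $y_{ir}$ as $\sum_mb_m(r)x^{-m}$. The ratio of consecutive coefficients shows that $|b_m(r)|\le(1+|r|)^m$. Substituting $t=fx$ and integrating each term by parts once, we find
\[
f^{1/2}\Theta(r)=2N^{1/2}\re\Bigl\{g(r)(f/N)^{ir}\sum_{m\ge0}v_m(r)(f/F)^m\Bigr\},
\]
where
\[
v_m(r)=-b_m(r)\frac{\half-ir}{\half-ir-m}\int V_1'(t)(t/N)^{1/2-ir}(F/t)^m\,dt.
\]
By \eqref{params},
\begin{equation}\label{vm}
v_m(r)\ll N^{-m\theta/3},\qquad v_0(r)=1+O\bigl(N^{-\theta/2}(1+|r|)^{1/4}\bigr).
\end{equation}
The function $f^{-ir}\sigma_{2ir}(f)$ is even in $r$. So \eqref{vm} and \eqref{Ztail} give
\[
e_1=N^{1/2}\int_{-\infty}^\infty Z(r)\sigma_{2ir}(f)N^{-ir}\,dr+O\bigl(d(f)N^{1/2-\theta/3}\bigr).
\]
The first term is $M_1(N;f)$, and the error is admissible.

In $e_2$, consider a given $m$ and a range $\kappa_j\sim K$ with $K\le K_0$. By Lemma \ref{sieve}, \eqref{moments} and \eqref{vm}, the sum over $f\le F$ of the square of this part is
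\[
\ll N^{1-2m\theta/3}\bigl(FK^{-1/25}+N^\eps F^{1/2}K^{1/2}\bigr).
\]
The second term is admissible because $K_0\le FN^{-4\theta}$. By Minkowski's inequality the terms with $m\ge1$ are admissible, and those with $m=0$ and $\kappa_j>J$ contribute $O(NFJ^{-1/25})$. In the remaining terms we replace $v_0$ by $1$, with an admissible error.
\end{proof}

It remains to compute the mean square of $C_J+N^{-1/2}M_1$. We fix $J$ and let $N\to\infty$. Perron's formula, \eqref{hecke} and \eqref{convex} give
\[
\sum_{f\le x}t_j(f)t_k(f)=\delta_{jk}\frac{12x}{\pi^2\alpha_j}+O_J(x^{1-\delta})\qquad(\kappa_j,\kappa_k\le J).
\]
By partial summation,
\begin{equation}\label{CC}
\sum_{f\le F}C_J(f)^2=\int_0^F\Phi_J(N/x)\,dx+o(F),
\end{equation}
where $\Phi_J$ is the part $\kappa_j\le J$ of the series $\Phi$.

The series $\sum t_j(f)\sigma_{2ir}(f)f^{-s}=H_j(s)H_j(s-2ir)/\zeta(2s-2ir)$ is holomorphic for $\re s>\half$. So the sum of its coefficients up to $x$ is $O_J(x^{1-\delta}(1+|r|))$. By \eqref{hecke} it is also $O_J(x^{1+\eps})$, and hence it is $O_J(x^{1-\delta/5}(1+|r|)^{1/4})$. Partial summation and \eqref{Ztail} now give
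\begin{equation}\label{CM}
\sum_{f\le F}C_J(f)M_1(N;f)=o(N^{1/2}F).
\end{equation}

In $M_1$ we switch to complementary divisors. With $Y=FN^{\theta-1/2}$, \eqref{psi} gives
\[
N^{-1/2}M_1(N;f)=\sum_{d\mid f,\ d\le Y}\psi_0\Bigl(\frac f{d\sqrt N}\Bigr)+O\bigl(d(f)(\log N)^{-10}\bigr).
\]
Square the sum over $d$, and for each pair $d,d'$ replace the sum over the multiples $f$ of $[d,d']$ by an integral. By \eqref{psi} the error is $O((F/[d,d'])^{3/4})$. As $[d,d']\le Y^2\le FN^{-3\theta}$, these errors total $o(F)$. With $y=x/\sqrt N$, the main term is the integral over $0<x\le F$ of
\[
\sum_{d,d'\le Y}\frac{\psi_0(y/d)\psi_0(y/d')}{[d,d']}=\sum_{q=1}^\infty\frac{\varphi(q)}{q^2}\Bigl(\sum_{m\le Y/q}\frac1m\psi_0\Bigl(\frac y{qm}\Bigr)\Bigr)^2.
\]
By \eqref{psi} and \eqref{psisum}, the inner sum is $\psi_1(y/q)+O((\log N+|\log(y/q)|)^{-2})$. Therefore
\begin{equation}\label{MM}
\sum_{f\le F}M_1(N;f)^2=N\int_0^F\Psi(x/\sqrt N)\,dx+o(NF).
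\end{equation}

Combine \eqref{CC}--\eqref{MM} with Lemma \ref{expansion}, and then let $J\to\infty$. Since $\Phi_J\to\Phi$ uniformly, this proves the asymptotic formula.

The main term is $O(NF)$ because $\Phi$ and $\Psi$ are bounded. For the lower bound, retain a single $j$ with $H_j(\half)\ne0$. Then $g(\kappa_j)\ne0$, and for every real $a$
\[
\frac1F\int_0^F\cos^2(\kappa_j\log x+a)\,dx\ge\frac12-\frac1{2|1+2i\kappa_j|}>0.
\]
This completes the proof.\qed

\subsection{Theorem \ref{second} and Corollary \ref{better}}

Lemmas \ref{absolute} and \ref{expansion}, with \eqref{moments} and Cauchy's inequality, give
\[
\frac1F\sum_{f\le F}|E(N;f)-M_1(N;f)|\ll N^{1/2}\bigl(J^C(\log N)^{-c}+J^{-1/50}\bigr).
\]
Taking $J$ to be a small power of $\log N$ proves the theorem.

For the corollary put $U=(\log N)^{1/24}$. By \eqref{psi}, the divisors with $|\log(d/\sqrt N)|>U$ contribute $O(N^{1/2}/U)$ to the mean of $|M_1(N;f)|$. If $F\le N^{1/2-\eta}$, there are no other divisors.

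If $F\ge N^{1/2+\eta}$, the other divisors lie in $O(U)$ intervals $(z,2z]$ with $N^{\eta/2}\le z\le FN^{-\eta/2}$. By Ford's theorem \cite{Fo}, whose exponent is $0.086\ldots>1/12$, only $O(F(\log N)^{-1/12})$ integers $f\le F$ have a divisor in any one such interval. We discard these $O(F/U)$ shifts. In both cases the corollary follows from Theorem \ref{second} by Markov's inequality.\qed

\subsection{Theorem \ref{cusp}}

For a cusp form, $G_w$ is the exponential sum itself. Lemma \ref{fourth} and the convolution argument used for \eqref{sharp4} show that, for $I$ and $L$ as in Theorem \ref{short},
\begin{equation}\label{cuspshort}
\sum_{f\le L}\Bigl|\sum_{n\in I}\lambda(n)\lambda(n+f)\Bigr|^2\le\int_0^1|G_IG_{I'}|^2\,d\alpha\ll N^\eps L^2.
\end{equation}

The shift $f=1$ contributes $O(N^{4/3+\eps})$ by \cite{Ju96}. For the other shifts we use Suvitie's smoothed mean values \cite[Theorems 2.5 and 2.8]{Su2}. Let $F\ll U\le y^{1-\eps}$, and for each $n\sim y$ let $W_n$ be a bump supported in $[n+8U,n+10U]$, of length $\asymp U$. Her theorems state that
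\[
\sum_{2\le f\le F}\ \sum_{n\sim y}\Bigl|\sum_m\lambda(m)\lambda(m+f)W_n(m)\Bigr|^2\ll y^\eps\bigl(y^3U^{-2}+y^2+yUF\bigr).
\]
(In the holomorphic case one passes to normalized coefficients by expanding a power of $1+f/m$ in its binomial series.) A given bump $w$ of length $U$ at $y$ can serve as $W_n$ for $\gg U$ values of $n\asymp y$. If moreover $U\ge N^{2/3}$, we conclude that
\begin{equation}\label{cuspsmooth}
\sum_{2\le f\le F}\Bigl|\sum_m\lambda(m)\lambda(m+f)w(m)\Bigr|^2\ll N^\eps(N^{4/3}+NF).
\end{equation}

Put $L_0=\max(N^{2/3},F)$. If $L_0>N^{1-3\eps}$, then \eqref{cuspshort} with $L=N$ suffices. Otherwise write $\mathbf 1_{(0,N]}$ as a sum of $O(N^{2\eps})$ bumps with $L_0\le U\le y^{1-\eps}$, and two monotonic end pieces of length $O(L_0N^{2\eps})$. Apply \eqref{cuspsmooth} to the bumps and \eqref{cuspshort} to the end pieces. The theorem follows from Minkowski's inequality.\qed

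\end{document}
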